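\documentclass[twocolumn,amsmath,amssymb,prb,aps]{revtex4}

\begin{document}

\title{Model-independent lower bound on the excess density at the liquid Sn surface}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A phase-independent analysis of the x-ray reflectivity of liquid Sn is presented. The low-angle shoulder in this reflectivity has been attributed, through model fits, to a dense surface layer. We show that the shoulder alone does not establish such a layer, since a surface that is nowhere compressed can produce a shoulder of the same position and height. We then derive a sharp inequality that bounds the excess density from below for every non-negative profile, using the reflectivity only up to the layering peak. Any profile that reproduces the published Sn curve has an integrated excess, after averaging over one layer spacing, of at least 0.115~\AA, or 4\% of an atomic layer. An excess remains necessary when the curve is distorted systematically by up to 6\%. The published fit stands in for the data; no new measurements are reported.
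\end{abstract}

\maketitle

\section{Introduction}

Atomic layering at the free surface of a liquid metal, predicted by Rice and co-workers,\cite{Rice74} has been seen by x-ray reflectivity in Hg,\cite{Magnussen95} Ga,\cite{Regan95} In,\cite{Tostmann99} and K.\cite{Shpyrko03} It produces a peak at the wave vector transfer $2\pi/d$, where $d$ is the layer spacing. In liquid Sn, Shpyrko \emph{et al.}\cite{Shpyrko04} found an additional shoulder near 0.9~\AA$^{-1}$. They excluded impurities as its cause and fitted it by shortening the first interlayer distance by about 10\%.

Pershan \emph{et al.}\cite{Pershan09} later found a similar feature in Bi. They described it as an unambiguous signature of enhanced near-surface electron density and presented several ways of modeling the enhancement. The Sn surface has also been simulated from first principles,\cite{Calderin09,delRio17} and the shoulder has been reproduced.\cite{delRio17} Each of these approaches exhibits particular profiles that agree with experiment. Because the phase of the reflected wave is lost, very different profiles can agree equally well.\cite{Pershan94} Nor is it enough that the reflectivity exceeds the value for a sharp step, since ordinary layering has that effect too.

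The aim of the present study is to find out whether \emph{every} profile consistent with the Sn reflectivity has a dense region, and how much extra material that region must hold. As shown below, the shoulder by itself cannot decide this, but a weighted integral of the reflectivity does. To our knowledge the resulting bound is the first on the Sn excess that assumes neither a form for the profile nor a phase. The closest earlier results are Porod's invariant in small-angle scattering\cite{Porod51} and Lekner's invariant for the reflection of long waves.\cite{Lekner84} Their relation to the bound is indicated where they arise.

\section{Experimental input}

Let $n(z)$ be the laterally averaged intrinsic electron density divided by its bulk value, with $z$ increasing into the liquid. We write $q$ for the surface-normal wave vector transfer. As in Refs.~\onlinecite{Tostmann99,Shpyrko04}, the reflectivity is
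\begin{equation}
R=R_F\,|\Phi|^2\,CW,\qquad \Phi(q)=\int dz\,n'(z)\,e^{iqz},
\label{eq:master}
\end{equation}
where $R_F$ is the Fresnel reflectivity and $CW$ the capillary-wave factor.

We take the following from Ref.~\onlinecite{Shpyrko04}. The layering peak lies at about 2.2~\AA$^{-1}$ and gives $d=2.8$~\AA. The shoulder has height $|\Phi|^2=1.4$ at $q\approx0.9$~\AA$^{-1}$. The curve is described well by a stack of Gaussian layers whose first spacing is shortened by $\delta=0.25$~\AA.

We have not used the individual data points. The fit serves only as an interpolation of the measured \emph{intensity}, and its real-space form is never assumed. The effect of its residuals is bounded in Sec.~\ref{sec:resid}. Numerical lengths are in \AA\ and wave vectors in \AA$^{-1}$. All numbers follow from the closed expressions given.

\section{X-ray reflectivity sum rules}

A layered profile exceeds the bulk density in each of its maxima. A dense surface region must therefore be defined after averaging over one spacing,
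\begin{equation}
\bar n(z)=\frac1d\int_{-d/2}^{d/2}dy\;n(z+y).
\end{equation}
The squared structure factor of $\bar n$ is known from experiment:
\begin{equation}
J(q)=|\Phi(q)|^2\left[\frac{\sin(qd/2)}{qd/2}\right]^2 .
\end{equation}
We assume only that $\bar n$ is bounded and non-negative, and that $\int dz\,(1+|z|)\,|\bar n-\Theta|$ is finite, where $\Theta$ is the unit step. Then $J=1+O(q^2)$, and $(1-J)/q^2$ is integrable. The quantity to be bounded is the integrated excess
\begin{equation}
\Gamma=\int dz\;e(z),\qquad e=(\bar n-1)_+ ,
\end{equation}
where $x_+=\max(x,0)$. The ratio $\Gamma/d$ is the excess in atomic layers.

Consider the function
\begin{equation}
C(s)=\int dz\;\bar n(z)\,[1-\bar n(z+s)].
\label{eq:Cdef}
\end{equation}
Thus $-C(s)$ is the excess density found a distance $s$ beneath an electron, summed over all electrons. We first show that $C$ does not depend on the phase of $\Phi$:
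\begin{equation}
C(s)=-\frac s2+\frac1\pi\int_0^\infty dq\;\frac{1-J(q)\cos qs}{q^2}.
\label{eq:sum}
\end{equation}
With $n_1=\bar n(z)$ and $n_2=\bar n(z+s)$, we have
\begin{align*}
2n_1(1-n_2)={}&(n_2-n_1)^2-(n_2-n_1)\\
&+n_1(1-n_1)+n_2(1-n_2).
\end{align*}
Integrate over $z$, using Parseval's theorem for the first term and $\int dz\,(n_2-n_1)=s$ for the second. This gives
\[
C(s)=C(0)-\frac s2+\frac1\pi\int_0^\infty dq\;J\,\frac{1-\cos qs}{q^2}.
\]
Now let $s\to+\infty$, where $C\to0$. The identity
\begin{equation}
\frac1\pi\int_0^\infty dq\;\frac{1-\cos qs}{q^2}=\frac{|s|}{2}
\label{eq:abs}
\end{equation}
and the Riemann--Lebesgue lemma give $C(0)=\pi^{-1}\int_0^\infty dq\,(1-J)/q^2$, which proves Eq.~(\ref{eq:sum}). The function $C$ is the twice-integrated Patterson function, and $C(0)$ is the analog of Porod's invariant.\cite{Porod51}

If $\bar n\le1$ everywhere, then $C(s)\ge0$ for all $s$. A negative value therefore proves that there is an excess. To obtain its size, choose a weight $t(s)\ge0$ of unit area, with mean $\bar s$ and cosine transform $T(q)=\int ds\,t(s)\cos qs$. Define
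\begin{equation}
W=-\int ds\;tC=\frac{\bar s}{2}-\frac1\pi\int_0^\infty dq\;\frac{1-JT}{q^2}.
\label{eq:W}
\end{equation}
Since $0\le\bar n\le1+e$ and $\bar n-1\le e$,
\[
-C(s)\le\int dz\,[1+e(z)]\,e(z+s)=\Gamma+A(s).
\]
The autocorrelation $A$ of $e$ is even, is non-negative, and has area $\Gamma^2$. Hence
\begin{equation}
\Gamma+\kappa\Gamma^2\ge W,\qquad \kappa=\max_s\frac{t(s)+t(-s)}{2}.
\label{eq:main}
\end{equation}
This is our central inequality.

Equation~(\ref{eq:main}) is sharp. For infinitely thin layers with the first spacing shortened by $\delta<d/2$, $\bar n$ is a step plus a box of unit height and width $\delta$. Then $\Gamma=\delta$, and $-C(s)=\delta+(\delta-s)_+$ for $0<s<d-\delta$. A weight uniform on this interval makes both sides of Eq.~(\ref{eq:main}) equal to $\delta+\delta^2/[2(d-\delta)]$.

The excess counted by $\Gamma$ might be divided among several slabs. Let $\Gamma_1$ be the supremum of $\int_{z_1}^{z_2}dz\,(\bar n-1)$ over single intervals, and let $U$ be the total upward variation of $\bar n$. For a profile with one maximum, $U$ is the height of that maximum. In Eq.~(\ref{eq:Cdef}), write $\bar n(z)$ as the integral over $\lambda>0$ of the indicator function of the set $\bar n>\lambda$. Each interval of this set contributes at most $\Gamma_1$ to $-C(s)$, and the number of intervals, integrated over $\lambda$, is $U$. Therefore
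\begin{equation}
\Gamma_1\ge W/U .
\label{eq:slab}
\end{equation}

A second sum rule concerns the net excess below a plane, $M(z)=\int_z^\infty dz'\,(\bar n-1)$. By Eqs.~(\ref{eq:sum}) and (\ref{eq:abs}) and Fourier inversion, $(1-J)/q^2=2\int_0^\infty ds\,C(s)\cos qs$. Writing $|\Phi|^2=1+\beta q^2+\dots$ and letting $q\to0$, we find
\begin{equation}
\int dz\;\bar n(z)M(z)=\frac12\left(\beta-\frac{d^2}{12}\right).
\label{eq:lekner}
\end{equation}
This is Lekner's second-order invariant,\cite{Lekner84} applied to the layer-averaged profile. If $\beta>d^2/12$, there is a plane below which the liquid holds more material than the bulk would.

Equation~(\ref{eq:W}) still involves all $q$, whereas the measurements end not far beyond $G=2\pi/d$. However, the unmeasured $J$ is non-negative. If $T(q)\ge0$ for $q\ge G$, discarding it can only lower $W$:
\begin{equation}
W\ge W_G\equiv\frac{\bar s}{2}-\frac{1}{\pi G}-\frac1\pi\int_0^G dq\;\frac{1-JT}{q^2}.
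\label{eq:WG}
\end{equation}
The use of a test function with sign conditions in both real and reciprocal space is borrowed from linear-programming bounds on sphere packings.\cite{Cohn03}

Let $g_V$ denote the centered normal density of variance $V$, and put $s_0=3d/4=2.1$. For Sn we choose
\begin{align}
t(s)&=0.985\,g_{0.5}(s-s_0)+0.015\,g_{0.01}(s),\nonumber\\
T(q)&=0.985\,e^{-q^2/4}\cos qs_0+0.015\,e^{-q^2/200}.
\label{eq:t}
\end{align}
The cosine is negative between $q_1=G/3=0.748$ and $G=2.244$, and positive from $G$ to $q_*=5G/3$. For $q=q_*+x$ with $x\ge0$, we have $-\cos qs_0\le s_0x$, and so
\[
-e^{-0.245q^2}\cos qs_0\le s_0x\,e^{-0.245q_*^2-0.49q_*x}<0.014 .
\]
Thus $T\ge0$ for all $q\ge G$, as required. For this weight,
\[
\kappa\le\tfrac12[g_{0.5}(0)+g_{0.5}(s_0)]+0.015\,g_{0.01}(0)<0.35 .
\]
Equations~(\ref{eq:main}) and (\ref{eq:WG}) now convert a reflectivity curve on $0<q<G$ directly into a lower bound on $\Gamma$.

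\section{Surface Structure Factor}

In the distorted-crystal model,\cite{Regan95,Tostmann99} layer $j=0,1,\dots$ is a Gaussian of area $d$, centered at $jd$, with variance $\sigma_0^2+j\bar\sigma^2$. We absorb the atomic size into $\sigma_0$ and write
\[
b=\bar\sigma^2/2,\qquad v=\sigma_0^2-b,\qquad w=e^{iqd-bq^2}.
\]
The fit of Ref.~\onlinecite{Shpyrko04} moves layer 0 inward by $\delta$, so that
\[
\Phi=-iqd\,e^{-\sigma_0^2q^2/2}\left[e^{iq\delta}+\frac{w}{1-w}\right].
\]
It follows that $J_{\rm fit}=\Lambda J_0$, where
\begin{align}
\Lambda&=\frac{\sin^2(qd/2)}{\sin^2(qd/2)+\sinh^2(bq^2/2)},\label{eq:Lam}\\
J_0&=e^{-vq^2}\,\bigl|1+w(e^{-iq\delta}-1)\bigr|^2\nonumber\\
&=e^{-vq^2}+2e^{-\sigma_0^2q^2}[\cos q(d-\delta)-\cos qd]\nonumber\\
&\quad+2e^{-(\sigma_0^2+b)q^2}(1-\cos q\delta).\label{eq:J0}
\end{align}

The two widths are not listed in Ref.~\onlinecite{Shpyrko04}. We therefore allow any $\bar\sigma\le0.6$ and fix $\sigma_0$ by the measured value $|\Phi(0.9)|^2=1.4$. With $r=e^{-0.81b}$, this condition reads
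\[
e^{0.81v}=\Lambda(0.9)\,\frac{1+0.3008\,r+0.0504\,r^2}{0.7994}.
\]
As $\bar\sigma$ goes from 0 to 0.6, $v$ falls from 0.648 to 0.591 and $\sigma_0^2$ rises from 0.648 to 0.771. The range includes the value $\bar\sigma=0.54$ found for In.\cite{Tostmann99} At its upper end, $|\Phi(G)|^2$ has dropped to 2.1, little more than the shoulder. The resulting curve has its own local maximum between 0.8 and 0.9~\AA$^{-1}$ (Table~\ref{tab}), in agreement with the reported feature. Throughout the range,
\begin{equation}
J_0\le e^{-vq^2}(1+q\delta)^2\le e^{0.5q-0.59q^2}<1.12 .
\label{eq:env}
\end{equation}

Before using the whole curve, we show that the position and height of the shoulder are not enough. Leave the first spacing at $d$ and \emph{expand} the second by $\eta=0.20$. The same summation gives
\begin{equation}
J=\Lambda\,e^{-vq^2}\,\bigl|1+w^2(e^{iq\eta}-1)\bigr|^2 .
\label{eq:exp}
\end{equation}
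No layer of this stack is denser than those of the bulk, and no spacing is shorter. For $\bar\sigma=0$, $\bar n$ is a smoothed step with a gap in it, so $\bar n<1$ everywhere and $\Gamma=0$. Nevertheless, Table~\ref{tab} shows a maximum of 1.40 near 0.9~\AA$^{-1}$, and the layering peak remains at $G$. A weak low-angle peak is thus not, by itself, a signature of enhanced layer-averaged density. The two structures differ on the flanks of the shoulder, and $W$ makes use of that difference.

\begin{table}[b]
\caption{\label{tab}Values of $|\Phi(q)|^2$ at $\bar\sigma=0$ for a contracted first spacing [Eq.~(\ref{eq:J0}), $\sigma_0^2=0.648$] and an expanded second spacing [Eq.~(\ref{eq:exp}), $\sigma_0^2=0.657$].}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$q$ (\AA$^{-1}$)&0.3&0.5&0.7&0.8&0.9&1.0&1.1\\
\hline
Contracted&1.11&1.26&1.38&1.41&1.40&1.36&1.28\\
Expanded&0.88&0.95&1.24&1.36&1.40&1.32&1.13\\
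\end{tabular}
\end{ruledtabular}
\end{table}

We now evaluate $W_G$ for the Sn curve, beginning with $J_0$. Define
\begin{align*}
\psi_V(s)&=\int_s^\infty dy\,(y-s)\,g_V(y),\\
P_V(x,s)&=\int_{-x}^{x}dy\;g_V(y-s).
\end{align*}
A factor $e^{-uq^2}$ in $J$ is equivalent to averaging $\cos qs$ over a Gaussian of variance $2u$ in $s$. Inserting Eq.~(\ref{eq:J0}) into Eq.~(\ref{eq:sum}) and using Eq.~(\ref{eq:abs}) therefore gives
\begin{align}
-C_0(s)={}&-\psi_{2v}(s)+\int_{d-\delta}^{d}dx\;P_{2\sigma_0^2}(x,s)\nonumber\\
&+\int_0^\delta dx\;P_{2\sigma_0^2+2b}(x,s).
\label{eq:C0}
\end{align}
Averaging over a Gaussian component of $t$ adds its variance to each subscript.

For the first component of $t$, centered at $s_0=2.1$, the three terms are bounded as follows.

(i) The function $\psi_V$ increases with $V$, and $V\le1.80$. Hence $\psi_V(s_0)<0.034$.

(ii) In the second term $V\le2.05$ and $x>s_0$, so $P_V$ is decreasing in $V$ and concave in $x$. At $V=2.05$ its end values exceed 0.622 and 0.687. The integral thus exceeds 0.163.

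(iii) In the third term $1.79\le V\le2.41$, and the integral exceeds $\delta^2g_V(s_0+\delta)>0.003$.

The first component therefore gives more than 0.132. For the second component, centered at $s=0$, we have $\psi_{1.31}(0)<0.457$, and the second term exceeds $\delta P_{1.56}(2.55,0)>0.239$. This component gives more than $-0.22$. Together,
\begin{equation}
W[J_0]>0.985(0.132)-0.015(0.22)>0.126 .
\end{equation}

It remains to restore $\Lambda$ and to remove the range $q>G$. The amount to be subtracted from $W[J_0]$ is
\[
\frac1\pi\int_0^G dq\,\frac{(1-\Lambda)J_0T}{q^2}+\frac1\pi\int_G^\infty dq\,\frac{J_0T}{q^2}.
\]
We bound it in four parts, using Eq.~(\ref{eq:env}) and $b\le0.18$. The cosine part of $T$ is negative on $(q_1,G)$ and can be dropped there.

(a) For $q<q_1$, we have $T\le1$ and $\sin(qd/2)\ge0.826\,qd/2$. Hence $(1-\Lambda)/q^2\le1.47\,b^2/d^2<0.0061$, and the contribution is below 0.0017.

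(b) For $q_1<q<2q_1$, we have $T\le0.015$ and $\sin^2(qd/2)\ge3/4$, so that $1-\Lambda<0.055$. The contribution is below 0.0002.

(c) For $q>2q_1$, we have $J_0<0.565$. The second term of $T$ contributes less than $0.015(0.565)/(2\pi q_1)<0.0019$.

(d) For $q>G$, the cosine part of the integrand is at most $f(q)=q^{-2}e^{0.5q-0.84q^2}$. Since $-f'/f=1.68q+2/q-0.5>3.16$,
\begin{equation}
\int_q^\infty dq'\,f(q')<f(q)/3.16 .
\label{eq:tail}
\end{equation}
With $f(G)<0.0089$, the contribution is below 0.0009.

The four parts total less than 0.005, so that
\begin{equation}
W_G>0.12~\text{\AA}
\label{eq:WSn}
\end{equation}
for every allowed $\bar\sigma$. By Eq.~(\ref{eq:main}), every non-negative profile that reproduces the Sn curve for $q<G$ satisfies
\begin{equation}
\Gamma>0.115~\text{\AA}=0.041\,d ,
\label{eq:result}
\end{equation}
whatever its phase and whatever its reflectivity at larger $q$. At the bulk density of liquid Sn this corresponds to $4\times10^{13}$ atoms/cm$^2$. By Eq.~(\ref{eq:slab}), a single slab holds a net excess of at least $0.12~\text{\AA}/U$.

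The second sum rule leads to the same conclusion. Expanding Eqs.~(\ref{eq:Lam}) and (\ref{eq:J0}) gives
\begin{equation}
\beta-\frac{d^2}{12}=2\delta d-v-\frac{b^2}{d^2}>0.74~\text{\AA}^2 .
\label{eq:beta}
\end{equation}
Thus $\beta$ is more than twice the threshold $d^2/12=0.65$~\AA$^2$, and $\int dz\,\bar nM>0.37$~\AA$^2$.

The bound can also be stated in terms of layers. Consider any stack of layers of a common shape, with spacings $d_j$ and areal densities $m_j$ relative to the bulk. For thin layers, $\bar n$ is a sum of boxes of width $d$. An excess arises only where consecutive boxes overlap or where $m_j>1$, and broadening cannot increase $\Gamma$ because $x_+$ is convex. Hence
\begin{equation}
\sum_j\left(1-\frac{d_j}{d}\right)_++\sum_j(m_j-1)_+\ge\frac\Gamma d>0.041 .
\end{equation}
Contraction and added density must total at least 4\%, however many layers take part.

\section{THE CASE FOR EXCLUSION OF ARTIFACTS}

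So far we have treated the fitted curve as exact, and have not asked how much of $W$ could come from ordinary layering or from the capillary-wave correction. We now bound each of these effects.

\subsection{Deviations of the data from the fit}
\label{sec:resid}

Suppose that for $q<G$ the true curve satisfies
\begin{equation}
|J-J_{\rm fit}|\le\epsilon\,\min(1,q^2/q_0^2)\,J_{\rm fit},\qquad q_0=0.3 .
\label{eq:tol}
\end{equation}
The deviation may have any shape, including the least favorable one. The quadratic form at small $q$ reflects the fact that both curves are even and equal to 1 at $q=0$. The scale $q_0$ is an assumption, namely that no additional structure is hidden at the smallest angles.

For $q<q_1$ we use $0\le\cos qs_0\le1-q^2/q_1^2$, together with
\begin{multline*}
\int_0^{q_1}dq\,\min(q_0^{-2},q^{-2})\left(1-\frac{q^2}{q_1^2}\right)\\
=\frac2{q_0}-\frac2{q_1}+\frac{2q_0}{3q_1^2}<4.36 .
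\end{multline*}
For $q>q_1$, Eq.~(\ref{eq:tail}) bounds the cosine part by $f(q_1)/3.16<0.52$. The second term of $T$ adds at most $0.015(1.12)(2/q_0)=0.112$. The change in $W_G$ is therefore less than
\[
\frac\epsilon\pi\bigl\{0.985\,[1.12(4.36)+0.52]+0.112\bigr\}<1.74\,\epsilon .
\]
Likewise, $\beta$ changes by at most $\epsilon/q_0^2$. Thus
\begin{equation}
W>0.12-1.74\,\epsilon,\qquad \beta-\frac{d^2}{12}>0.74-11.2\,\epsilon .
\end{equation}
Both remain positive for $\epsilon\le6\%$. For $\epsilon=3\%$, Eq.~(\ref{eq:main}) still gives $\Gamma>0.066$~\AA.

\subsection{Ordinary layering}

Damped layering leaves weak ripples in $\bar n$, so $\Gamma$ need not vanish even without relaxation. The ripples of the standard model cannot account for Eq.~(\ref{eq:WSn}). Take $\delta=0$, $\bar\sigma\le0.6$, and any $\sigma_0^2\ge\bar\sigma^2/2$, so that $J=\Lambda e^{-vq^2}$ with $v\ge0$. Because $\psi_{2v}\ge0$ and $T$ is negative only within $(q_1,G)$,
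\[
W\le\frac1\pi\int_{q_1}^{G}dq\;(1-\Lambda)\,\frac{e^{-q^2/4}\,|\cos qs_0|}{q^2}.
\]
Divide the range at $2q_1$ and $5q_1/2$. On the three pieces, $(1-\Lambda)|\cos qs_0|$ is at most 0.055, 0.30, and 0.71, and the integrals are below 0.033, 0.024, and 0.027. Hence $W<0.027$~\AA, less than a quarter of the Sn bound. The same stacks have $\beta-d^2/12=-v-b^2/d^2\le0$, opposite in sign to Eq.~(\ref{eq:beta}).

\subsection{Capillary-wave cutoff}

The factor $CW$ depends on a cutoff $q_{\max}$ through $q_{\max}^{-k_BTq^2/2\pi\gamma}$, where $T$ here denotes the temperature and $\gamma$ the surface tension.\cite{Tostmann99} At 240~$^\circ$C and $\gamma=560$~mN/m, doubling or halving $q_{\max}$ multiplies the inferred $|\Phi|^2$ by $e^{\pm0.14q^2}$.

If the factor is greater than 1, it can be removed by convolving the profile with a Gaussian. This does not increase $\Gamma$, so Eq.~(\ref{eq:result}) holds unchanged. The same argument covers any $\sigma_0$ smaller than the values used above.

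If $q_{\max}$ is halved, every variance in Eq.~(\ref{eq:C0}) grows by 0.28. The numbers in (i)--(iii) become 0.047, 0.161, and 0.003, and the second component of $t$ gives more than $-0.27$. Estimates (a)--(d) remain valid. We then find $W_G>0.10$~\AA\ and $\beta-d^2/12>0.60$~\AA$^2$.

\section{CONCLUSION}

We have found that a dense region at the surface of liquid Sn is required by the published reflectivity curve, independently of any structural model and of the unmeasured phase. The evidence is the negative value of the correlation function $C(s)$ near $s=3d/4$, and not the mere presence of a shoulder, which an expanded second spacing can imitate. The layer-averaged excess is at least 4\% of an atomic layer. Since the fluorescence and resonant measurements of Ref.~\onlinecite{Shpyrko04} exclude foreign atoms, this excess consists of Sn.

The result has limits. The inequalities hold for any profile obeying Eq.~(\ref{eq:master}), but their numerical values rest on the published fit and on the tolerance of Eq.~(\ref{eq:tol}), which we have not checked against the raw data. The bound is about half of the excess $\delta$ implied by the contraction model for thin layers, and we do not claim that the weight in Eq.~(\ref{eq:t}) is optimal. It does not fix the depth of the excess, decide between a shorter spacing and a more populous layer, or identify the physical cause.

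Equation~(\ref{eq:WG}) can be evaluated directly on measured points or on a simulated curve. With the weight rescaled to the appropriate spacing, it would test whether the Bi shoulder\cite{Pershan09} also requires an excess, and would allow different liquid metals to be compared without fitting.

\end{document}
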